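\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\renewcommand{\subset}{\subseteq}
\newcommand{\rest}{\restriction}
\newcommand{\force}{\Vdash}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Fn}{Fn}
\newcommand{\set}[2]{\left\{#1 :\, #2\right\}}
\newcommand{\seqq}[2]{\left\langle #1 :\, #2\right\rangle}

\title{Directedness of grounds and symmetric models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Usuba proved in ZFC that any two grounds of the universe have a common ground. In ZF he proved the corresponding statement for symmetric grounds, assuming that the axiom of choice can be forced.

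We show that this assumption cannot be dropped: there is a model of ZF with two grounds which have no common symmetric ground. We also show that the theorem does not extend to ordinary grounds, even when choice can be forced. Furthermore, two models of ZF in the same generic multiverse may have neither a common symmetric ground nor a common extension.

The grounds are generated by generic invariants for a product of copies of $E_0$, and the proofs rest on an ergodicity lemma for such invariants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $U\subset M$ be transitive models of ZF. Say that $U$ is a \textbf{ground} of $M$ if $M=U[G]$, where $G$ is generic over $U$ for a poset in $U$. The \textbf{generic multiverse} of $M$ consists of the models reached from $M$ in finitely many steps, each going to a generic extension or to a ground.

The systematic study of grounds was begun by Fuchs, Hamkins and Reitz \cite{FHR15}. Their central question was whether grounds are \textbf{downward directed}, that is, whether any two grounds of a model have a common ground. With the axiom of choice the answer is positive.

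\begin{thm}[Usuba \cite{Usu17}]\label{thm;usuba-zfc}
The grounds of a model of ZFC are downward directed.
\end{thm}

It follows that any two models in the generic multiverse of ZFC models have a common ground. Thus every path through this multiverse can be replaced by one step down and one step up.

\subsection{Grounds without choice}
Over ZF it is natural to allow symmetric extensions as well. Say that $U$ is a \textbf{symmetric ground} of $M$ if $M$ is a symmetric extension of $U$. Every ground is a symmetric ground. If $U$ is a symmetric ground of $M$ then $M=U(x)$ for some set $x$, that is, $M$ is generated over $U$ by a single set (Fact~\ref{fact;grigorieff}).

Usuba developed this theory in \cite{Usu19a,Usu19b}. The best directedness result known to us is the following.

\begin{thm}[Usuba \cite{Usu19b}]\label{thm;usuba-zf}
If the axiom of choice holds in some generic extension of $M$, then the symmetric grounds of $M$ are downward directed.
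\end{thm}

This leaves open whether Theorem~\ref{thm;usuba-zfc} has any counterpart in ZF alone.

\begin{question}\label{q;main}
In ZF, must two grounds have a common ground? Must they at least have a common symmetric ground?
\end{question}

Our main result answers both parts negatively. In the statements below $L$ is any countable transitive model of $\mathrm{ZFC}+V{=}L$, and all models have the same ordinals as $L$.

\begin{thm}[Section~\ref{sec;general}]\label{thm;main}
There are models $W$ and $W'$ of ZF, and a real $c$ which is Cohen-generic over each of them, such that:
\begin{itemize}
\item $W[c]=W'[c]$;
\item $W$ and $W'$ have the same sets of ordinals;
\item there is no model $U\subset W\cap W'$ of ZF and set $x$ with $W[c]=U(x)$.
\end{itemize}
In particular, the grounds $W$ and $W'$ of $W[c]$ have no common symmetric ground.
\end{thm}

In fact $W[c]$ has infinitely many grounds, no two of which have a common symmetric ground (Theorem~\ref{thm;family}). For ordinary grounds a much smaller model suffices.

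\begin{thm}[Section~\ref{subsec;meet-in-L}]\label{thm;small}
There is a model $M$ of ZF, over which the axiom of choice can be forced, with two grounds which have no common ground.
\end{thm}

So in Theorem~\ref{thm;usuba-zf} one can neither remove the hypothesis nor replace symmetric grounds by grounds. By \cite{Usu19a}, the grounds of a model over which choice can be forced are uniformly definable. Theorem~\ref{thm;small} therefore gives the failure of directedness as a first-order sentence. In Theorem~\ref{thm;main} the grounds are treated as classes (see Remark~\ref{remark;classes}).

Finally, paths through the generic multiverse cannot be shortened to two steps, in either order.

\begin{cor}[Section~\ref{sec;multiverse}]\label{cor;multiverse}
There are two models of ZF in the same generic multiverse which have no common symmetric ground, and are not both contained in any model of ZF with the same ordinals.
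\end{cor}

\subsection{A connection with generic invariants}
Our approach comes from Shani's work on Borel reducibility \cite{Sha21}. There one takes a generic point for an equivalence relation, forms its classifying invariant $B$, and studies the model generated by $B$. A Borel reduction makes two invariants definable from one another, so they generate the same model. Irreducibility is then proved by finding out what can be defined from $B$.

We apply this to a Borel reduction which is coded only in a forcing extension. Let $E_0$ be equality modulo finite on subsets of $\omega$. The invariant of $\seqq{s_n}{n\in\Z}$ for the product $E_0^\Z$ is the sequence $B$ of $E_0$-classes of the sets $s_n$. Given a Cohen real $c$, define
\begin{equation*}
k\in t_n\iff k\in s_{n+c(k)}.
\end{equation*}
The map $\seqq{s_n}{n\in\Z}\mapsto\seqq{t_n}{n\in\Z}$ is a Borel automorphism of $E_0^\Z$. The invariant $B'$ of the new sequence is therefore bi-definable with $B$, once $c$ is available. This makes $L(B)$ and $L(B')$ two grounds of one model.

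A set in $L(B)$ depends on only finitely many of the $s_n$. If the set is also in $L(B')$, we show that the collection of $n$ on which it depends, at a large coordinate $k$, is invariant under the shift. A finite shift-invariant subset of $\Z$ is empty. This proves Theorem~\ref{thm;small} (Section~\ref{sec;shift}).

In that example $L$ is still a common symmetric ground. To prove Theorem~\ref{thm;main} we repeat the construction at every ordinal level, always with the same real $c$, so that no single set can recover all that is lost in the intersection. The difficulty is to keep the power set axiom. We do so by replacing the coordinate $k$ with an infinite unordered set of generics of high rank (Section~\ref{sec;tower}).

Several ingredients are borrowed. Models generated by a sequence of $E_0$-classes go back to Feferman \cite{Fef65} and are studied in \cite{Sha19}. That finite conditions on an unordered set of generics add no sets of low rank is due to Monro \cite{Mon73}. Shani \cite[Sections 6, 7]{Sha21} combined this with the passage from a generic set to its class modulo finite changes. Class-many sets of Cohen generics were used in \cite{Mon75}, and a different class-length tower appears in \cite{HS24}. Moving a generic by means of a later Cohen generic is a known device; compare the results on $\mathrm{ZFC}^-$ in \cite{GJ14}. The new ingredients are the shift and Lemma~\ref{lem;ergodic}.

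\section{Preliminaries}\label{sec;prelim}

Fix a countable transitive model $L$ of $\mathrm{ZFC}+V{=}L$. A \textbf{model} is a transitive model of ZF with the same ordinals as $L$. For a set $x$ in some model, $L(x)$ is the least model containing $x$, and $L(x,y)=L(\langle x,y\rangle)$. For a model $U$ let
\begin{equation*}
U(x)=\bigcup_{\theta}L(V_\theta^U,x).
\end{equation*}

\begin{fact}[see \cite{Jec03}]\label{fact;definable}
Each member of $L(x)$ is definable in $L(x)$ from $x$, ordinals, and finitely many members of the transitive closure of $x$.
\end{fact}

\begin{fact}[Grigorieff \cite{Gri75}; see also \cite{Usu19b}]\label{fact;grigorieff}
\hfill
\begin{enumerate}
\item If $M$ is a symmetric extension of $U$, then $M=U(x)$ for some $x\in M$.
\item If $G$ is set-generic over $L$ and $x\in L[G]$, then $L(x)$ is a ground of $L[G]$.
\end{enumerate}
\end{fact}

\begin{fact}[Easton; see {\cite[Lemma 15.19]{Jec03}}]\label{fact;easton}
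In $L$, let $\lambda$ be an infinite cardinal, $P$ a poset of size at most $\lambda$, and $Q$ a poset in which descending sequences of length at most $\lambda$ have lower bounds. If $G\times K$ is $P\times Q$-generic, then every subset of $\lambda$ in $L[G][K]$ is in $L[G]$.
\end{fact}

We need one fact about class forcing.

\begin{fact}[see {\cite[Chapter 2]{Fri00}}, \cite{HKS18}]\label{fact;pretame}
Let $P$ be a definable class forcing in $L$. Suppose that for every definable sequence $\seqq{D_j}{j\in J}$ of dense classes, with $J$ a set, there is in $L$ a sequence of predense sets $d_j\subset D_j$. Then $P$ is pretame. Hence, for generic $H$, the structure $(L[H],\in,H)$ satisfies the axioms of ZF other than power set, with separation and collection for formulas mentioning $H$.
\end{fact}

\subsection{Notation}
$\Fn(X,2)$ is the poset of finite partial functions from $X$ to $2$. Cohen forcing is $\C=2^{<\omega}$. We identify a $\C$-generic filter with the function $c\colon\omega\to2$ which it adds.

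Generic means generic over $L$, unless another model is named. We use the product lemma freely: $c\times H$ is generic if and only if $c$ is generic and $H$ is generic over $L[c]$, if and only if $H$ is generic and $c$ is generic over $L[H]$. All our models are countable, so generic filters over them exist through any condition. The value of a name $\tau$ under $H$ is $\tau^H$.

\section{Shifting a generic invariant}\label{sec;shift}

\subsection{The ergodicity lemma}
Fix in $L$ a poset $Q_0$, a set $I$, and a function $\col\colon I\to\omega$. Call $\col(i)$ the \textbf{column} of $i$. Let
\begin{equation*}
Q=Q_0\times\Fn(\Z\times I,2).
\end{equation*}
We write a $Q$-generic filter as $H=(H_0,s)$, where $s\colon\Z\times I\to2$. Two operations will be applied to $H$, and neither changes $H_0$.
\begin{itemize}
\item For $(n,i)\in\Z\times I$, the \textbf{flip} $H\oplus(n,i)$ changes the single value $s(n,i)$.
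\item For $d\colon\omega\to\Z$, the \textbf{shift} $H^d$ replaces $s$ by
\begin{equation*}
s^d(n,i)=s(n+d(\col(i)),i).
\end{equation*}
\end{itemize}
Both come from automorphisms of $Q$. The first automorphism is in $L$, and the second is in any model containing $d$. So flips preserve genericity, and if $d\in L[c]$ and $c\times H$ is generic then $c\times H^d$ is generic. We have $(H^d)^{d'}=H^{d+d'}$ and
\begin{equation}\label{eq;commute}
\bigl(H\oplus(n+d(\col(i)),i)\bigr)^d=H^d\oplus(n,i).
\end{equation}

\begin{defn}
A $Q$-name $\tau$ is \textbf{local} if there is $m<\omega$, called a \textbf{width} of $\tau$, such that $\tau^{H\oplus(n,i)}=\tau^H$ whenever $H$ is generic, $i\in I$ and $|n|>m$.
\end{defn}

The next lemma is the core of the paper.

\begin{lem}\label{lem;ergodic}
Let $c\times H$ be $\C\times Q$-generic, let $\dot d$ be a $\C$-name for a function from $\omega$ to $\Z$, and let $d=\dot d^c$. Suppose that $\tau$ is local and $\tau^H\in L[H^d]$. Then there are $q\in c$ and $p\in H$ with the following property. If $i\in I$ and $q$ does not decide $\dot d(\col(i))$, then
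\begin{equation*}
\tau^{G\oplus(n,i)}=\tau^{G}
\end{equation*}
for every $n\in\Z$ and every generic $G$ containing $p$.
\end{lem}

\begin{proof}
Fix a $Q$-name $\sigma$ with $\tau^H=\sigma^{H^d}$, and a condition $(q,p)\in c\times H$ which forces this equation. Write $p=(p_0,p_1)$. Extend $q$ inside $c$ so that it decides $\dot d(\col(j))$ for every $(n,j)\in\dom p_1$. Let $p'$ be the image of $p$ under the shift by $d$. It depends only on values of $\dot d$ decided by $q$. Thus, if $b\times G$ is generic, $q\in b$ and $e=\dot d^{\,b}$, then
\begin{equation}\label{eq;transfer}
p\in G\iff p'\in G^{e},\qquad\textrm{and}\qquad p\in G\implies\tau^G=\sigma^{G^e}.
\end{equation}

Fix $i$ such that $q$ does not decide $\dot d(k)$, where $k=\col(i)$. No pair $(n,i)$ is in $\dom p_1$. So if $G$ contains $p$, then so does each $G\oplus(n,i)$. Define
\begin{align*}
K&=\set{n\in\Z}{\tau^{G\oplus(n,i)}=\tau^{G}\textrm{ for all generic }G\ni p},\\
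K'&=\set{n\in\Z}{\sigma^{G'\oplus(n,i)}=\sigma^{G'}\textrm{ for all generic }G'\ni p'}.
\end{align*}

\begin{claim}
If some $r\leq q$ forces $\dot d(k)=\varepsilon$, then $K=K'+\varepsilon$.
\end{claim}
\begin{proof}
Suppose $b\times G$ is generic and contains $(r,p)$. Let $e=\dot d^{\,b}$ and $G'=G^e$. Apply \eqref{eq;transfer} to $G$ and to $G\oplus(n+\varepsilon,i)$, and use \eqref{eq;commute}. This gives
\begin{equation}\label{eq;equiv}
\tau^{G\oplus(n+\varepsilon,i)}=\tau^G\iff\sigma^{G'\oplus(n,i)}=\sigma^{G'}.
\end{equation}
Here $p'\in G'$. Every generic $G\ni p$ occurs in \eqref{eq;equiv}, since we may take $b\ni r$ generic over $L[G]$. Every generic $G'\ni p'$ occurs as well: take $b\ni r$ generic over $L[G']$ and let $G=(G')^{-e}$. Then $b\times G$ is generic, and $p\in G$ by \eqref{eq;transfer}. Therefore $n+\varepsilon\in K$ if and only if $n\in K'$.
\end{proof}

As $q$ does not decide $\dot d(k)$, the claim applies to two different integers $\varepsilon$ and $\varepsilon'$. So $K$ is invariant under translation by $\varepsilon-\varepsilon'\neq0$. Since $\tau$ is local, $\Z\setminus K$ is finite. Hence $K=\Z$.
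\end{proof}

\subsection{Two grounds which meet in $L$}\label{subsec;meet-in-L}
We now prove Theorem~\ref{thm;small}. Take $Q_0$ trivial, $I=\omega$ and $\col(k)=k$. For generic $H$ define
\begin{equation*}
s_n=\set{k}{s(n,k)=1},\qquad S_n=\set{s_n\mathbin{\Delta}y}{y\subset\omega\textrm{ is finite}},
\end{equation*}
and let $B(H)=\seqq{S_n}{n\in\Z}$. Flips do not change $B(H)$.

By Fact~\ref{fact;definable}, any $u\in L(B(H))$ is defined in that model from $B(H)$, ordinals, and finitely many $s_n$. Let $\tau$ be a name for the set given by this definition, or for $\emptyset$ if the definition fails. Then $\tau^H=u$ and $\tau$ is local.

Let $c\times H$ be generic. Put $B=B(H)$, $B'=B(H^c)=\seqq{S'_n}{n\in\Z}$ and $M=L(B,c)$. With $D=\set{k}{c(k)=1}$ we have
\begin{align*}
S'_n&=\set{(y\setminus D)\cup(z\cap D)}{y\in S_n,\ z\in S_{n+1}},\\
S_n&=\set{(y\setminus D)\cup(z\cap D)}{y\in S'_n,\ z\in S'_{n-1}}.
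\end{align*}
So $M=L(B',c)$. The real $c$ is generic over $L[H]$ and over $L[H^c]$. Hence $L(B)$ and $L(B')$ are grounds of $M$.

\begin{prop}\label{prop;meet}
$L(B)\cap L(B')=L$.
\end{prop}
\begin{proof}
By induction on rank, it suffices to consider $u\in L(B)\cap L(B')$ with $u\subset L$. Write $u=\tau^H$, with $\tau$ local of width $m$. Take $q$ and $p$ from Lemma~\ref{lem;ergodic}, applied with $\dot d=\dot c$. Extend $p$ inside $H$ so that its domain contains $[-m,m]\times\dom q$.

Let $G\ni p$ be generic and let $(n,k)\notin\dom p$. If $k\in\dom q$ then $|n|>m$, and otherwise $q$ does not decide $\dot c(k)$. In both cases flipping $(n,k)$ does not change $\tau^G$. The flipped filter still contains $p$, so finitely many such flips do not change $\tau^G$ either.

Given $r,r'\leq p$, a generic filter containing $r$ can be changed by finitely many such flips to one containing $r'$. So $p$ decides $\check v\in\tau$ for every $v\in L$, and $u=\set{v\in L}{p\force\check v\in\tau}$ is in $L$.
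\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;small}]
By Fact~\ref{fact;grigorieff}(2), $M$ is a ground of the ZFC model $L[c][H]$. By Proposition~\ref{prop;meet}, a common ground of $L(B)$ and $L(B')$ must be $L$. In that case $M$ would satisfy choice. So it remains to show that $B$ has no choice function in $M$.

Suppose $f\in M$ and $f(n)\in S_n$ for all $n$. Then $f$ is defined in $M$ from $B$, $c$, ordinals, and the sets $s_n$ with $|n|\leq m$, for some $m$. Let $\dot f$ be the $\C\times Q$-name given by this definition, and fix $n>m$. Some $(q,p)\in c\times H$ forces $\dot f(n)=\dot s_n\mathbin{\Delta}\check y$ for a particular finite $y$. Flipping a pair $(n,k)\notin\dom p$ preserves this condition and the value of $\dot f$, but changes $s_n$. This is a contradiction.
\end{proof}

\section{A tower of invariants}\label{sec;tower}

Work in $L$. For an ordinal $\gamma$ let $\kappa_\gamma=\aleph_{\gamma+1}$ and $I_\gamma=\{\gamma\}\times\omega\times\omega$. An index $i=(\gamma,k,j)$ has \textbf{level} $\gamma$ and column $\col(i)=k$. Thus each level meets each column in an infinite set. Let $I=\bigcup_\gamma I_\gamma$.

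\begin{defn}
$P$ is the class of pairs $p=(p_0,p_1)$ such that:
\begin{itemize}
\item $p_0$ is a finite partial function on $I$, with $p_0(i)\in2^{<\kappa_\gamma}$ when $i$ has level $\gamma$;
\item $p_1$ is a finite partial function from $\Z\times I$ to $2$.
\end{itemize}
Say that $r\leq p$ if $r_1\supseteq p_1$, $\dom r_0\supseteq\dom p_0$, and $r_0(i)\supseteq p_0(i)$ for all $i\in\dom p_0$.
\end{defn}

We write $I_{<\alpha}$, $P_{<\alpha}$, $H_{<\alpha}$ for restrictions to the levels below $\alpha$, and similarly for an interval of levels $[\alpha,\beta)$. Then $P_{<\beta}=P_{<\alpha}\times P_{[\alpha,\beta)}$, and $|P_{<\alpha}|\leq\aleph_\alpha$ by GCH. Each $P_{<\beta}$ has the form considered in Section~\ref{sec;shift}.

\begin{lem}\label{lem;pretame}
$P$ satisfies the hypothesis of Fact~\ref{fact;pretame}. Moreover, a filter $H\subset P$ is generic provided that every $H_{<\beta}$ is $P_{<\beta}$-generic.
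\end{lem}
\begin{proof}
Let $\seqq{D_j}{j\in J}$ be given. Closing off in $\omega$ steps, find a limit ordinal $\theta$ such that $d_j=D_j\cap P_{<\theta}$ is dense in $P_{<\theta}$ for all $j\in J$. Any $p\in P$ is compatible with every condition in $P_{<\theta}$ which extends the restriction of $p$ to levels below $\theta$. So each $d_j$ is predense in $P$. If $H_{<\theta}$ is generic then it meets $d_j$, which gives the second statement.
\end{proof}

Let $H$ be $P$-generic. It adds pairwise distinct functions $a_i\colon\kappa_\gamma\to2$ for $i\in I_\gamma$, and a function $s\colon\Z\times I\to2$. Define
\begin{align*}
A_{\gamma,k}&=\set{a_i}{i\in I_\gamma,\ \col(i)=k},& A_\gamma&=\textstyle\bigcup_k A_{\gamma,k},\\
s_{\gamma,n}&=\set{a_i}{i\in I_\gamma,\ s(n,i)=1},& S_{\gamma,n}&=\set{s_{\gamma,n}\mathbin{\Delta}y}{y\subset A_\gamma\textrm{ is finite}}.
\end{align*}
The invariant of the first $\alpha$ levels is
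\begin{equation*}
B_\alpha=\bigl\langle\,\bigl(\seqq{A_{\gamma,k}}{k<\omega},\seqq{S_{\gamma,n}}{n\in\Z}\bigr):\gamma<\alpha\,\bigr\rangle.
\end{equation*}
Let $W_\alpha=L(B_\alpha)\subset L[H_{<\alpha}]$. These models increase with $\alpha$. Put
\begin{equation*}
W=\bigcup_\alpha W_\alpha.
\end{equation*}
We write $B_\alpha(H)$ and $W(H)$ when the filter needs to be named.

By Fact~\ref{fact;definable}, each $X\in W_\beta$ is defined in $W_\beta$ from $B_\beta$, ordinals, finitely many $a_i$, and finitely many $s_{\gamma,n}$. Such a definition gives a \textbf{canonical name} for $X$: under any generic filter its value is the set defined in the same way from that filter, or $\emptyset$ if the definition fails.

Flips do not change $B_\beta$ or the $a_i$, and a flip at $(n,i)$ does not change $s_{\gamma,n'}$ for $n'\neq n$. So \emph{canonical names are local}.

There is a second kind of symmetry. A finitely supported permutation $\pi$ of $I$ which preserves levels and columns acts on $P$ by renaming indices, in both coordinates at once. The image of a generic filter has the same sets $A_{\gamma,k}$ and $s_{\gamma,n}$. It also has the same $a_i$ whenever $\pi(i)=i$.

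\begin{lem}\label{lem;support}
Let $\alpha\leq\beta$ and $N=L[H_{<\alpha}]$. If $X\in W_\beta$ and $X\subset N$, then there is a finite $e\subset I_{[\alpha,\beta)}$ such that $X\in N[\seqq{a_i}{i\in e}]$.
\end{lem}
\begin{proof}
Fix a definition of $X$ as above. Let $e$ be the set of $i\in I_{[\alpha,\beta)}$ such that $a_i$ is one of its parameters. Let $m$ bound $|n|$ for its parameters $s_{\gamma,n}$. We force with $P_{[\alpha,\beta)}$ over $N$, and let $\dot X$ be the name given by the definition. For a condition $p$ put
\begin{equation*}
p\rest e=\bigl(p_0\rest e,\ p_1\rest([-m,m]\times e)\bigr).
\end{equation*}

Suppose $v\in N$ and $p\force\check v\in\dot X$. We show that $p\rest e$ forces the same. Let $r\leq p\rest e$. First apply to $p$ a permutation as above which fixes $e$ pointwise, and moves all other indices occurring in $p$ away from those occurring in $r$. This is possible since each level meets each column in an infinite set. Then flip those pairs $(n,i)$, with $i\in e$, at which the resulting condition disagrees with $r$. For these pairs $|n|>m$. Neither operation changes the value of $\dot X$. So we have found a condition compatible with $r$ which forces $\check v\in\dot X$, as required.

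It follows that $X$ is the set of $v\in N$ such that $p\rest e\force\check v\in\dot X$ for some $p\in H_{[\alpha,\beta)}$. The set $\set{p\rest e}{p\in H_{[\alpha,\beta)}}$ is determined by $\seqq{a_i}{i\in e}$ and finitely many values of $s$. So $X\in N[\seqq{a_i}{i\in e}]$.
\end{proof}

\begin{cor}\label{cor;bounded}
For each $y\in W$ there is $\alpha$ such that all subsets of $y$ in $W$ belong to $L[H_{<\alpha}]$.
\end{cor}
\begin{proof}
Take $\alpha$ so large that $N=L[H_{<\alpha}]$ contains $y$ and an injection of $y$ into $\aleph_\alpha^L$. Let $X\subset y$ be in $W$. By Lemma~\ref{lem;support}, $X\in N[\seqq{a_i}{i\in e}]$ for a finite set $e$ of indices of level at least $\alpha$. The sequence $\seqq{a_i}{i\in e}$ is generic over $N$ for a finite product of posets $(2^{<\kappa_\gamma})^L$ with $\gamma\geq\alpha$. In $L$ this product is closed under descending sequences of length at most $\aleph_\alpha$, while $|P_{<\alpha}|\leq\aleph_\alpha$. By Fact~\ref{fact;easton}, $X\in N$.
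\end{proof}

\begin{prop}\label{prop;ZF}
$W$ is a model of ZF.
\end{prop}
\begin{proof}
The sequence $\seqq{B_\alpha}{\alpha\in\mathrm{On}}$, and hence $W$, is definable in $(L[H],\in,H)$. By Lemma~\ref{lem;pretame} and Fact~\ref{fact;pretame}, this structure satisfies separation and collection. Let $Y_\theta$ be the collection of members of $W$ of rank less than $\theta$.

We show by induction on $\theta$ that $Y_\theta\subset W_\beta$ for some $\beta$. Note that in this case $Y_\theta=V_\theta^{W_\beta}\in W$. The limit step follows from collection in $L[H]$. For the successor step, apply Corollary~\ref{cor;bounded} to $y=Y_\theta$. It shows that $Y_{\theta+1}$ is contained in the power set of $y$ as computed in some $L[H_{<\alpha}]$. So $Y_{\theta+1}$ is a set in $L[H]$, and by collection it is contained in a single $W_\beta$.

This gives the power set axiom in $W$. Extensionality, foundation, pairing, union and infinity hold because $W$ is an increasing union of models.

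Finally, $\seqq{Y_\theta}{\theta\in\mathrm{On}}$ is a definable continuous hierarchy of sets with union $W$. The usual proof of reflection, using collection in $L[H]$, shows that any finite set of formulas is absolute between $Y_\theta$ and $W$ for arbitrarily large $\theta$. Each $Y_\theta$ belongs to some $W_\beta$, and so do all subsets definable over it. Separation and collection in $W$ follow.
\end{proof}

\section{The general case}\label{sec;general}

Fix a $P$-generic $H$, and a Cohen real $c$ which is generic over every $L[H_{<\beta}]$. Then $c$ is generic over $W=W(H)$. Let
\begin{equation*}
M=W[c]=\bigcup_\alpha L(B_\alpha,c).
\end{equation*}
Let $d\colon\omega\to\Z$ be a function in $L[c]$. Shift $H$ by $d$ at all levels simultaneously, and call the result $H^d$. Each $c\times H^d_{<\beta}$ is generic. By Lemma~\ref{lem;pretame} and Proposition~\ref{prop;ZF},
\begin{equation*}
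W^d=W(H^d)
\end{equation*}
is a model of ZF, and $c$ is generic over it.

\begin{lem}\label{lem;grounds}
Suppose that $d\in L[c]$ is bounded. Then $W^d[c]=M$, and $W^d$ has the same sets of ordinals as $W$. If $d\in L$ then $W^d=W$.
\end{lem}
\begin{proof}
The shift does not change the $a_i$ or the $A_{\gamma,k}$. Suppose $|d(k)|\leq b$ for all $k$, and let $D_{\gamma,\varepsilon}=\bigcup\set{A_{\gamma,k}}{d(k)=\varepsilon}$. The class $S_{\gamma,n}$ computed from $H^d$ consists exactly of the sets
\begin{equation*}
\bigcup_{|\varepsilon|\leq b}(y_\varepsilon\cap D_{\gamma,\varepsilon}),\qquad\textrm{where }y_\varepsilon\in S_{\gamma,n+\varepsilon}\textrm{ for each }\varepsilon.
\end{equation*}
So $B_\alpha(H^d)$ is in $L(B_\alpha(H),d)$. Using $-d$, the same holds with $H$ and $H^d$ exchanged. This gives the first and last assertions.

By Lemma~\ref{lem;support} with $\alpha=0$, each set of ordinals in $W$ is constructible from finitely many $a_i$, and so is in $W^d$. The converse is symmetric.
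\end{proof}

\begin{prop}\label{prop;not-generated}
Suppose that $d\in L[c]\setminus L$, $v\in W\cap W^d$ and $x\in L[c][H_{<\alpha}]$. Then $s_{\alpha,0}\notin L(v,x)$.
\end{prop}
\begin{proof}
Assume otherwise. By Fact~\ref{fact;definable}, $s_{\alpha,0}$ is definable in $L(v,x)$ from $v$, $x$, ordinals, and finitely many members of the transitive closures of $v$ and $x$. Let $u$ be the finite tuple consisting of $v$, these ordinals, and the parameters from the transitive closure of $v$. Let $y$ be the tuple consisting of $x$ and the remaining parameters. Then $u\in W\cap W^d$ and $y\in L[c][H_{<\alpha}]$, and for some formula $\varphi$,
\begin{equation}\label{eq;defines}
s_{\alpha,0}\textrm{ is the unique }z\textrm{ such that }L(u,y)\models\varphi(z,u,y).
\end{equation}

Take $\beta>\alpha$ with $u\in W_\beta\cap L[H^d_{<\beta}]$. Let $\tau$ be a canonical $P_{<\beta}$-name for $u$. Let $\dot y$ be a $\C\times P_{<\alpha}$-name for $y$, and $\dot d$ a $\C$-name for $d$ which is forced to be a function from $\omega$ to $\Z$. Since $\tau$ is local, Lemma~\ref{lem;ergodic} applies with $Q=P_{<\beta}$. Let $q\in c$ and $p\in H_{<\beta}$ be as in its conclusion. Choose $(q^*,p^*)\in c\times H_{<\beta}$ which forces \eqref{eq;defines}, with $\tau$ and $\dot y$ in place of $u$ and $y$.

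As $d\notin L$, there is $k$ such that $q$ does not decide $\dot d(k)$. Choose $i\in I_\alpha$ in column $k$ which does not occur in $p^*$, and let
\begin{equation*}
G=H_{<\beta}\oplus(0,i).
\end{equation*}
The filter $c\times G$ is generic and contains $(q^*,p^*)$. By Lemma~\ref{lem;ergodic}, $\tau^G=u$. The flip is at level $\alpha$, so $\dot y$ still has the value $y$. Therefore \eqref{eq;defines} holds, with the same $u$ and $y$, for the set $s_{\alpha,0}$ computed from $G$. That set is $s_{\alpha,0}\mathbin{\Delta}\{a_i\}$, which contradicts uniqueness.
\end{proof}

\begin{thm}\label{thm;family}
Let $d,d'\colon\omega\to\Z$ be bounded functions in $L[c]$. Then $W^d$ and $W^{d'}$ are grounds of $M$ with the same sets of ordinals.
\begin{itemize}
\item If $d'-d\in L$, then $W^d=W^{d'}$.
\item If $d'-d\notin L$, then there is no model $U\subset W^d\cap W^{d'}$ and set $x$ with $M=U(x)$. In particular, $W^d$ and $W^{d'}$ have no common symmetric ground.
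\end{itemize}
\end{thm}
\begin{proof}
Since $H^{d'}=(H^d)^{d'-d}$, we may replace $H$ by $H^d$ and assume that $d=0$. Lemma~\ref{lem;grounds} gives everything except the second item.

Suppose that $d'\notin L$, $U\subset W\cap W^{d'}$ and $M=U(x)$. Fix $\alpha$ with $x\in L(B_\alpha,c)\subset L[c][H_{<\alpha}]$. Since $s_{\alpha,0}\in M$, there is $\theta$ such that $s_{\alpha,0}\in L(V_\theta^U,x)$. But $V^U_\theta\in W\cap W^{d'}$, contrary to Proposition~\ref{prop;not-generated}.

If $U$ were a symmetric ground of both models, then $U\subset W\cap W^{d'}$, and $W=U(x)$ for some $x$ by Fact~\ref{fact;grigorieff}(1). Then $M=U(\langle x,c\rangle)$, which we have just excluded.
\end{proof}

Theorem~\ref{thm;main} follows by taking $W'=W^c$. Splitting $c$ into infinitely many mutually generic Cohen reals $c_j$, we get grounds $W^{c_j}$ of $M$, no two of which have a common symmetric ground.

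\begin{remark}\label{remark;classes}
We make no claim that $W$ and $W^c$ are definable in $M$. They are classes of $M$, in the sense that $M$ satisfies ZF in the language with predicates for both. Indeed, the reflection argument in Proposition~\ref{prop;ZF} also applies to formulas mentioning the sequence $\seqq{B_\alpha}{\alpha\in\mathrm{On}}$. Set forcing preserves ZF with this predicate, and both grounds are definable from the predicate and $c$.
\end{remark}

\section{The generic multiverse}\label{sec;multiverse}

Keep $H$ and $W$ as above. The following lemma is Mostowski's non-amalgamation argument \cite{Mos76}, combined with control of the intersection as in \cite{HHKVW19}. We include the proof since $W$ is only a model of ZF.

\begin{lem}\label{lem;pair}
There are Cohen reals $c$ and $c'$, each generic over every $L[H_{<\beta}]$, such that $W[c]\cap W[c']=W$ and no model contains both $c$ and $c'$.
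\end{lem}
\begin{proof}
Let $z\in2^\omega$ code a well-ordering whose type is the height of $L$. No model contains $z$. Enumerate the open dense subsets of $\C$ in $L[H]$ as $D_n$, and the pairs of $\C$-names in $W$ as $(\tau_n,\sigma_n)$. The forcing relation below is that of $W$.

At stage $n$ we have initial segments $p$ of $c$ and $p'$ of $c'$, of equal length. There are two cases.
\begin{enumerate}
\item If $p$ decides $\check v\in\tau_n$ for all $v\in W$, let $v=\emptyset$ and let $p^0=p^1\in D_n$ extend $p$.
\item Otherwise, choose $v\in W$ and $p^0,p^1\in D_n$ of equal length, extending $p$, which decide $\check v\in\tau_n$ in opposite ways.
\end{enumerate}
Let $j=|p^0|-|p|$. Extend $p'{}^\frown0^j{}^\frown1$ by a further $l$ digits to some $r\in D_n$ which decides $\check v\in\sigma_n$. In case (2), choose $\varepsilon<2$ so that the decision of $p^\varepsilon$ about $\check v\in\tau_n$ is opposite to that of $r$ about $\check v\in\sigma_n$. In case (1) let $\varepsilon=0$. The next initial segments are
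\begin{equation*}
p^\varepsilon{}^\frown0^{l+1}{}^\frown1{}^\frown z(n)\qquad\textrm{and}\qquad r{}^\frown0{}^\frown0.
\end{equation*}

Both reals meet every $D_n$. Together they compute $z$. From the position where stage $n$ begins, go to the first $1$ in $c'$, and from there to the first $1$ in $c$. The next digit of $c$ is $z(n)$, and stage $n+1$ begins after it.

Suppose $y\in W[c]\cap W[c']$ has least rank among those not in $W$. Then $y\subset W$, and $y=\tau_n^c=\sigma_n^{c'}$ for some $n$. Case (2) cannot have occurred at stage $n$, as the two values would differ at $v$. So $y=\set{v\in W}{p\force\check v\in\tau_n}\in W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor;multiverse}]
Take $c$ and $c'$ from Lemma~\ref{lem;pair}, and consider $W^c$ and $W[c']$. They are in the same generic multiverse, by the path
\begin{equation*}
W^c\subset W[c]\supseteq W\subset W[c'].
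\end{equation*}

A model containing both would contain $\seqq{A_{0,k}}{k<\omega}$, the set $s_{0,0}$, and the corresponding set $s^c_{0,0}$ computed from $H^c$. By genericity $s_{0,0}$ and $s_{0,1}$ differ on each $A_{0,k}$. So $c(k)=0$ if and only if $s_{0,0}$ and $s^c_{0,0}$ agree on $A_{0,k}$. The model would then contain both $c$ and $c'$, which is impossible.

Suppose $U$ is a common symmetric ground. Then $U\subset W[c]\cap W[c']=W$, so $U\subset W\cap W^c$. Also $W^c=U(x)$ for some $x$, and hence $W[c]=U(\langle x,c\rangle)$. This contradicts Theorem~\ref{thm;family}.
\end{proof}

Our argument depends on the absence of a choice function for $\seqq{S_{\gamma,n}}{n\in\Z}$, and it says little about longer paths. The following remain open here.

\begin{question}
Are the symmetric grounds downward directed under dependent choice, or when there is a proper class of L\"owenheim-Skolem cardinals in the sense of \cite{Usu19a}?
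\end{question}

\begin{question}
Is there a finite bound on the number of steps needed to join two models of ZF in the same generic multiverse?
\end{question}

\begin{thebibliography}{HHKVW19}

\bibitem[Fef65]{Fef65} S. Feferman, Some applications of the notions of forcing and generic sets, Fund. Math. 56 (1965), 325--345.

\bibitem[FHR15]{FHR15} G. Fuchs, J. D. Hamkins and J. Reitz, Set-theoretic geology, Ann. Pure Appl. Logic 166 (2015), 464--501.

\bibitem[Fri00]{Fri00} S. D. Friedman, Fine structure and class forcing, de Gruyter, Berlin, 2000.

\bibitem[GJ14]{GJ14} V. Gitman and T. A. Johnstone, On ground model definability, in: Infinity, computability, and metamathematics, College Publications, 2014. arXiv:1311.6789.

\bibitem[Gri75]{Gri75} S. Grigorieff, Intermediate submodels and generic extensions in set theory, Ann. of Math. (2) 101 (1975), 447--490.

\bibitem[HHKVW19]{HHKVW19} M. E. Habi\v{c}, J. D. Hamkins, L. D. Klausner, J. Verner and K. J. Williams, Set-theoretic blockchains, Arch. Math. Logic 58 (2019), 965--997.

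\bibitem[HKS18]{HKS18} P. Holy, R. Krapf and P. Schlicht, Characterizations of pretameness and the Ord-cc, Ann. Pure Appl. Logic 169 (2018), 775--802.

\bibitem[HS24]{HS24} Y. Hayut and A. Shani, Intermediate models with deep failure of choice, arXiv:2407.02033.

\bibitem[Jec03]{Jec03} T. Jech, Set theory, third millennium edition, Springer, Berlin, 2003.

\bibitem[Mon73]{Mon73} G. P. Monro, Models of ZF with the same sets of sets of ordinals, Fund. Math. 80 (1973), 105--110.

\bibitem[Mon75]{Mon75} G. P. Monro, Independence results concerning Dedekind-finite sets, J. Austral. Math. Soc. 19 (1975), 35--46.

\bibitem[Mos76]{Mos76} A. Mostowski, A remark on models of the G\"odel-Bernays axioms for set theory, in: Sets and classes, North-Holland, Amsterdam, 1976.

\bibitem[Sha19]{Sha19} A. Shani, Strong ergodicity around countable products of countable equivalence relations, arXiv:1910.08188.

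\bibitem[Sha21]{Sha21} A. Shani, Borel reducibility and symmetric models, Trans. Amer. Math. Soc. 374 (2021), 453--485. arXiv:1810.06722.

\bibitem[Usu17]{Usu17} T. Usuba, The downward directed grounds hypothesis and very large cardinals, J. Math. Log. 17 (2017), 1750009.

\bibitem[Usu19a]{Usu19a} T. Usuba, Choiceless L\"owenheim-Skolem property and uniform definability of grounds, arXiv:1904.00895.

\bibitem[Usu19b]{Usu19b} T. Usuba, Geology of symmetric grounds, arXiv:1912.10246.

\end{thebibliography}
\end{document}
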